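# The optimal loss threshold for selective overdamping, and the general gyroscopic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figotin and Welters proved that a non-gyroscopic, nondegenerate Lagrangian system with damping of rank $r$ has exactly $2r$ overdamped modes once the loss is sufficiently large. We find the best possible loss threshold in terms of three characteristic frequencies and the weakest damping rate. We also find the exact region that the oscillatory eigenvalues can occupy. These results need no nondegeneracy, and they include all gyroscopic systems with $r=1$. For arbitrary gyroscopic systems we remove the assumption of positive definite stiffness and give an explicit range on which the quality factor increases. We also show that the known genericity condition is necessary if selective overdamping is to hold for every gyroscopic force.

## 1. Setting and known results

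Consider
$$M\ddot q+(G+\beta R)\dot q+Kq=0,\qquad \beta>0,$$
with real $N\times N$ matrices. Here $M>0$, $K\ge0$, $R\ge0$ are symmetric, $G^T=-G$, and $r=\operatorname{rank}R\ge1$. The *eigenvalues* are the $2N$ roots, counted with multiplicity, of $\det L_\beta$, where
$$L_\beta(\mu)=\mu^2M-\mu(G+\beta R)+K.$$
A mode $qe^{-\mu t}$ is *overdamped* if $\mu$ is real and *lossless* if $\operatorname{Re}\mu=0$. For $\mu\neq0$ its quality factor is $Q=|\operatorname{Im}\mu|/(2\operatorname{Re}\mu)$. In the notation of [2], $M=\alpha$, $K=\eta$, $G=2\theta$ and $\mu=i\zeta$.

We use the following data.

- $\omega\ge0$ and $\Omega$ are the least and greatest moduli of the roots of $\det L_0$. We exclude the trivial case $\Omega=0$.
- $b_1,\dots,b_r$ are the nonzero eigenvalues of $M^{-1}R$. Put $b=\min b_j$ and $d=\beta b$.
- A *locked frequency* is a number $\nu>0$ for which the form $L_0(i\nu)$ restricted to $\ker R$ is singular. The least one is $\rho$; if there is none, put $\rho=\Omega$. The set $\Lambda$ consists of $0$, the locked frequencies and their negatives.

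**Known results.** The main theorem of [2] (Theorems 25 and 26) assumes $G=0$ and $\ker K\cap\ker R=0$. It says that for sufficiently large $\beta$ exactly $2r$ modes are overdamped, while the others are lossless or have $Q$ increasing to infinity. No threshold is given for this statement. The threshold $2\Omega/b$ is proved there for the $r$ high-loss modes, and for all modes when $r=N$. The general classification of low-loss modes by the behaviour of $Q$ is posed as open in [2, §5.2.3]. Taslaman [4] studies the limit $\beta\to\infty$ when $G=0$ and $K>0$.

The strongest result I know is the sequel [3]. It allows $G\neq0$ but assumes $K>0$. It proves selective overdamping, with sufficient thresholds, under the generic condition that the nonzero eigenvalues of $M^{-1}R$ and of $K^{-1}R$ are simple. It locates the low-loss eigenvalues within distance $2\Omega^2/(d-2\Omega)$ of $i\Lambda$. This separates the oscillatory eigenvalues from those near $0$ when
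$$d>2\Omega+4\Omega^2/\rho. \tag{1}$$
It has corresponding estimates for the dual system, in which $M$ and $K$ are interchanged. When $K>0$, our results apply to that system as well.

## 2. New results

Let $Z=\ker K\cap\ker R$, $z=\dim Z$ and $k=\dim\ker K$. Let $\ell_0$ and $\ell_1$ be the ranks of the form $x^TGy$ on $Z\times Z$ and on $\ker K\times Z$, respectively. Put
$$n_0=k+z-\ell_1,\qquad m=r-k+z+\ell_1-\ell_0,\qquad n=2(N-r-z)+\ell_0 .$$
Then $r+m+n_0+n=2N$.

Call the system *reciprocal* if the rational matrix function $RL_0(\mu)^{-1}R$ is symmetric. Every system with $G=0$ is reciprocal. So is every system with $r=1$, whatever $G$ is.

For $0<u\le u_0=(\sqrt7-2)/3$ define
$$v=\frac{1-3u^2}{u(3-u^2)},\qquad \tau=3u+v,\qquad w=\sqrt{u^3v},\qquad p=u\sqrt{\frac{u+3v}{3u+v}}.$$
Let $u_*$ be the largest $u\in(0,u_0]$ such that $w(u)\le\omega/\Omega$ or $p(u)\le\rho/\Omega$. It exists because $p(u)\to0$ as $u\to0$. Set
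$$\boxed{\ \beta_*=\tau(u_*)\,\Omega/b\ }$$

**Theorem 1 (optimal threshold).**

(a) In a reciprocal system with $\beta>\beta_*$, exactly $n$ eigenvalues are non-real, $n_0$ are zero, and $r+m$ are positive. The positive ones are semisimple. In particular, if $Z=0$, exactly $2r$ modes are overdamped.

(b) Let $0\le\omega\le\rho\le\Omega$, $\rho>0$ and $b>0$ be arbitrary. There is a system with exactly these data, and with $G=0$, $Z=0$, $N=4$, $r=2$, for which the count in (a) becomes false if $\beta_*$ is replaced by any smaller number.

(c) We have $2\Omega\le b\beta_*\le\max\{2\Omega,\ 2\Omega^2/(3\rho)\}$. Equality $b\beta_*=2\Omega$ holds exactly when
$$\omega/\Omega\ge w(u_0)=0.1162\ldots\quad\text{or}\quad \rho/\Omega\ge p(u_0)=0.3148\ldots$$
As $\omega/\Omega$ and $\rho/\Omega$ tend to $0$,
$$b\beta_*\sim\frac{\Omega^2}{\sqrt3\,\max(3\omega,\rho)}.$$

Thus $b\beta_*$ is at most one third of the right side of (1).

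**Theorem 2 (exact spectral region).** Let the system be reciprocal and $d>2\Omega$. Every non-real eigenvalue $\mu$, with $\gamma=\operatorname{Re}\mu$ and $s=|\mu|$, satisfies $\gamma\ge0$, $s\le\Omega$ and
$$2\gamma(d-2\gamma)s^2\le(\Omega^2-s^2)(s^2-\omega^2), \tag{2}$$
$$(1-2\gamma/d)\,|\Omega^2+\mu^2|^2\le(\Omega^2-s^2)(\Omega^2-\rho^2). \tag{3}$$
Conversely, every non-real $\mu$ satisfying these four conditions is an eigenvalue of a system with $G=0$, $N=2$, $r=1$. That system has the same $\Omega$ and $d$, lowest frequency at least $\omega$, and locked frequency at least $\rho$.

The next two theorems hold for every system of Section 1. For $d>2\Omega$ there are $r$ *fast* eigenvalues with $|\mu|>\Omega$ and $2N-r$ *low-loss* eigenvalues with $|\mu|\le\Omega$ [2]. As $\beta\to\infty$, the low-loss ones have expansions [1]
$$\mu_j=i\nu_j+\delta_j/\beta+o(1/\beta),\qquad \nu_j\in\Lambda,\quad\delta_j\ge0. \tag{4}$$
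Both facts are reproved below.

**Theorem 3 (arbitrary systems).** Let $d>2\Omega$ and $\varepsilon=\frac12\big(d-\sqrt{d^2-4\Omega^2}\big)$.

(a) The low-loss eigenvalues lie in the discs $|\mu-i\nu-\varepsilon/2|\le\varepsilon/2$, $\nu\in\Lambda$. If $d>\rho+\Omega^2/\rho$, the disc with $\nu=0$ contains exactly $n_0$ zero eigenvalues and $m$ nonzero ones, which we call *slow*. The other $n$ low-loss eigenvalues are then non-real, with
$$Q\ge\frac{\rho}{2\varepsilon}-\frac{\varepsilon}{8\rho}.$$

(b) If $\delta_j=0$ in (4), then $\mu_j=i\nu_j$ exactly for large $\beta$. Hence a low-loss mode is lossless if $\delta_j=0$, has finite $Q\to\infty$ if $\delta_j>0$ and $\nu_j\ne0$, and has $Q\to0$ if $\delta_j>0$ and $\nu_j=0$.

(c) Number the slow eigenvalues $1,\dots,m$, and suppose $h:=4\Omega^2/(\rho d)<1$. Each slow $\mu$ satisfies $|\delta_j/(\beta\mu)-1|\le h$ for some $j\le m$, so it has $Q\le h/(2\sqrt{1-h^2})$. All slow and fast modes are overdamped if, in addition,
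$$h<\frac{|\delta_j-\delta_l|}{\delta_j+\delta_l}\quad(j<l\le m),\qquad \beta|b_j-b_l|>2\Omega\quad(j<l\le r).$$

Part (b) answers the question of [2, §5.2.3] in general. The radius in (a) is asymptotically one quarter of the radius in [3]. The value $\varepsilon$ cannot be lowered, since it is an eigenvalue of the single oscillator $\mu^2-d\mu+\Omega^2$.

**Theorem 4 (monotonicity of $Q$).** Let $\mathcal C$ be a nonempty set of locked frequencies at distance at least $g>0$ from $\Lambda\setminus\mathcal C$. Consider the modes whose eigenvalues converge to $i\mathcal C$. On the range
$$\beta b\ge(1+\sqrt2)\,(2\Omega+\Omega^2/g),$$
either all these modes are lossless or $\sum_j\arctan(1/(2Q_j))$ is strictly decreasing in $\beta$. In particular, the mode of a simple locked frequency is lossless or has strictly increasing $Q$ on this range. The threshold is optimal up to an absolute constant factor as $g/\Omega\to0$.

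**Theorem 5 (necessity of genericity).** Suppose $Z=0$. Then $\delta_1,\dots,\delta_m$ are the positive roots of $\det(K-\delta R)$. List the spaces $E=\ker(R-b_jM)$, one for each distinct $b_j$, and $E=\ker(K-\delta_jR)$, one for each distinct $\delta_j$ with $j\le m$. For large $\beta$ the number $P$ of positive eigenvalues satisfies
$$\#\{E:\dim E\text{ is odd}\}\le P\le\sum_E\operatorname{nullity}(G|_E),$$
where $G|_E$ is the restricted form. The bounds coincide for an open dense set of $G$.

Consequently, the system has $2r$ overdamped modes at large loss for every $G$ if and only if all the spaces $E$ are one-dimensional.

For non-reciprocal systems, the thresholds in Theorem 3 are not claimed to be optimal.

## 3. The first-order form

By congruence we may assume $M=I$. All spaces are complexified, and inner products are linear in the first argument. Following [2], put
$$J=\begin{pmatrix}G&K^{1/2}\\-K^{1/2}&0\end{pmatrix},\qquad B=\begin{pmatrix}R&0\\0&0\end{pmatrix},\qquad T=J+\beta B.$$
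Then $\det(\mu-T)=\det L_\beta(\mu)$. Also $J^*=-J$, so $\omega\|x\|\le\|Jx\|\le\Omega\|x\|$.

Let $P_0$ and $P_1$ be the orthogonal projections onto $\ker B$ and $\operatorname{Ran}B$. Put $J_0=P_0J|_{\ker B}$ and $B_1=B|_{\operatorname{Ran}B}$. A Schur complement gives
$$\det(\mu-J_0)=\mu^r\det\big(L_0(\mu)|_{\ker R}\big).$$
Hence $\sigma(J_0)=i\Lambda$ and $\rho\le\Omega$.

For a unit eigenvector $x$ of $T$, even when $\beta$ is complex,
$$\operatorname{Re}\mu=(\operatorname{Re}\beta)\langle Bx,x\rangle. \tag{5}$$
So for $\beta>0$ and real $\nu$,
$$\ker(T-i\nu)=\ker(J-i\nu)\cap\ker B. \tag{6}$$
This space reduces $T$, so its dimension is the algebraic multiplicity of $i\nu$.

**Lemma 6.** $\dim(\ker J\cap\ker B)=n_0$, $\dim\ker J_0=m+n_0$, and $\operatorname{rank}J_0=n$.

*Proof.* A vector $(\phi,\psi)$ is in $\ker J\cap\ker B$ exactly when $\phi\in Z$ and $G\phi+K^{1/2}\psi=0$. This is solvable for $\psi$ exactly when $G\phi\perp\ker K$. That leaves $z-\ell_1$ dimensions for $\phi$ and then $k$ for $\psi$.

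Let $\Pi$ project orthogonally onto $\ker R$. A vector is in $\ker J_0$ exactly when $\phi\in Z$ and $\Pi(G\phi+K^{1/2}\psi)=0$. The range of $\Pi K^{1/2}$ is $\ker R\ominus Z$, so solvability means $G\phi\perp Z$. That leaves $z-\ell_0$ dimensions for $\phi$ and $r+z$ for $\psi$, in total $m+n_0$. Finally, $\dim\ker B=2N-r$. ∎

Now let $\beta$ be complex with $|\beta|b>2\Omega$. Since $\beta B$ is normal, the Bauer–Fike theorem places $\sigma(T)$ in the discs of radius $\Omega$ about $0,\beta b_1,\dots,\beta b_r$. Deforming $J$ to $0$ shows that each component of their union contains as many eigenvalues of $T$ as of $\beta B$. Thus $r$ eigenvalues have $|\mu|\ge|\beta|b-\Omega$, and the others have $|\mu|\le\Omega$.

As $\beta\to\infty$,
$$\beta^{-r}\det(T-\mu)\longrightarrow\det B_1\,\det(J_0-\mu) \tag{7}$$
locally uniformly. By Hurwitz's theorem, the low-loss eigenvalues converge, with multiplicity, to those of $J_0$.

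## 4. Proofs of Theorems 1 and 2

In this section the system is reciprocal, and time is rescaled so that $\Omega=1$.

### 4.1 Reduction

The upper left block of $(\mu-J)^{-1}$ is $\mu L_0(\mu)^{-1}$. Expanding at infinity, reciprocity makes every $BJ^lB$ symmetric. For odd $l$ this matrix is also skew, so it vanishes. Therefore the spaces
$$V_+=\sum_{l\ge0}J^{2l}\operatorname{Ran}B,\qquad V_-=JV_+$$
are orthogonal. Their sum $V$ reduces both $J$ and $B$.

On $V^\perp$ we have $T=J=J_0$. The nonzero eigenvalues there are constants $i\nu$ with $\max(\omega,\rho)\le|\nu|\le1$, and these satisfy (2) and (3).

On $V=V_+\oplus V_-$,
$$T=\begin{pmatrix}D&-C^*\\C&0\end{pmatrix},\qquad D=\beta B|_{V_+},\quad C=J|_{V_+}.$$
Put $\hat K=C^*C$. The eigenvectors for $\mu\ne0$ are $(x,Cx/\mu)$, where
$$(\mu^2-\mu D+\hat K)x=0. \tag{8}$$
We claim that
$$D^2\ge dD,\qquad \omega^2\le\hat K\le1,\qquad \langle\hat Kx,x\rangle\ge\rho^2\|x\|^2\ \text{ for }x\in\ker D. \tag{9}$$

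Only the last inequality needs proof. For $x\in\ker D$ we have $Jx\in V_-\subset\ker B$, so $Cx=J_0x$. Since $P_0$ preserves $V_+$, the self-adjoint operator $-J_0^2$ preserves $\ker D$. It is injective there, because $\ker J\cap\ker B$ is orthogonal to $V_+$. Its eigenvalues on $\ker D$ are therefore at least $\rho^2$, which proves the claim.

### 4.2 Balanced pairs

Call a solution $(\mu,x)$ of (8) with $\|x\|=1$ *balanced* if
$$\langle Dx,x\rangle=2\operatorname{Re}\mu,\qquad\langle\hat Kx,x\rangle=|\mu|^2.$$
We allow $\mu=0$. Every solution with non-real $\mu$ is balanced, since $\mu$ and $\bar\mu$ are the roots of $t^2-t\langle Dx,x\rangle+\langle\hat Kx,x\rangle$. This is the equipartition of energy used in [2]. We supplement it with a comparison of variances.

**Lemma 7.** If $d>2$, every balanced pair satisfies $0\le\gamma\le s\le1$, (2) and (3).

*Proof.* The first assertion follows from $D\ge0$ and $\hat K\le1$. Equation (8) can be written as
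$$(\hat K-s^2)x=\mu(D-2\gamma)x.$$
By (9),
$$\|(D-2\gamma)x\|^2=\|Dx\|^2-4\gamma^2\ge2\gamma(d-2\gamma).$$
From $(1-\hat K)(\hat K-\omega^2)\ge0$ we get the Bhatia–Davis bound [6]
$$\|(\hat K-s^2)x\|^2\le(1-s^2)(s^2-\omega^2).$$
Together these give (2).

Let $x_0$ be the projection of $x$ onto $\ker D$, and put $t=\|x_0\|^2$. Then $2\gamma\ge d(1-t)$, so $t\ge1-2\gamma/d>0$. By (8), $\langle(1-\hat K)x,x_0\rangle=(1+\mu^2)t$. The Cauchy–Schwarz inequality for the nonnegative form $1-\hat K$ gives
$$|1+\mu^2|^2t^2\le(1-s^2)(1-\rho^2)\,t.$$
This implies (3). ∎

The last step uses only the span of the two components of $x$. This is in the spirit of the quadratic numerical range, which is applied to damped systems in [5].

**Proof of Theorem 2.** Necessity has just been proved. Conversely, let $\mu$ satisfy the conditions. If $s=1$, then (2) forces $\mu=\pm i$, and we take $K=I$ and $D=\operatorname{diag}(d,0)$.

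If $s<1$, put
$$D=\operatorname{diag}(d,0),\qquad x=\big(\sqrt{2\gamma/d},\sqrt{1-2\gamma/d}\big)^T,$$
$$y=(1+\mu^2-\mu D)x,\qquad K=I-\frac{yy^*}{1-s^2}.$$
The decomposition $y=(1-s^2)x-\mu(D-2\gamma)x$ is orthogonal. Hence $Kx=x-y$, that is, $(\mu^2-\mu D+K)x=0$. The eigenvalues of $K$ are $1$ and
$$s^2-\frac{2\gamma(d-2\gamma)s^2}{1-s^2},$$
which is at least $\omega^2$ by (2). By (3),
$$K_{22}=1-\frac{(1-2\gamma/d)|1+\mu^2|^2}{1-s^2}\ge\rho^2.$$
Conjugation by a diagonal unitary matrix makes $K$ real and leaves $D$ unchanged. ∎

### 4.3 The threshold

The definition of $v$ is equivalent to $3u^2+3uv=1+w^2$. Hence
$$\chi(s):=(s-u)^3(s-v)=(s^2+w^2)(s^2+1)-\tau s(s^2+p^2). \tag{10}$$
Also
$$\tau-2=\frac{(1-u)^2(1-4u-3u^2)}{u(3-u^2)}\ge0, \tag{11}$$
with equality only at $u=u_0$. It follows that $v\ge2-3u_0>4/3$. Since $uv\le1/3$,
$$w^2\le u^2/3\le p^2\le3u^2<1. \tag{12}$$

**Lemma 8.** Let $0<u\le u_0$ and $d>\tau(u)$. If $\omega\ge w(u)$ or $\rho\ge p(u)$, no balanced pair has real $\mu$.

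*Proof.* Such a pair has $\mu=\gamma=s\in[0,1]$, and (3) excludes $s=0$. Inequalities (2) and (3) become
$$2s^3(d-2s)-(1-s^2)(s^2-\omega^2)\le0,$$
$$d\,[s^2(3+s^2)+\rho^2(1-s^2)]-2s(1+s^2)^2\le0.$$
Let $F_1(s)$ and $F_2(s)$ be the two left sides with $(d,\omega,\rho)$ replaced by $(\tau,w,p)$. The hypotheses imply $F_1(s)<0$ or $F_2(s)<0$.

On the other hand, comparing coefficients with (10) gives
$$F_1=\chi-s\chi'=(s-u)^2(uv+2vs-3s^2),$$
$$F_2=2sF_1-(1-s^2)\chi'=2sF_1+(1-s^2)(s-u)^2(u+3v-4s).$$
The concave quadratic $uv+2vs-3s^2$ is positive at $0$. It is nonnegative at $1$, because $F_1(1)=2(\tau-2)$. So $F_1\ge0$ on $[0,1]$. Since $3v>4$, also $F_2\ge0$ there. This is a contradiction. ∎

**Proof of Theorem 1(a).** By Lemma 8 there are no real balanced pairs for $\beta>\beta_*$. Suppose non-real eigenvalues converged to a real number along a sequence $\beta_l\to\beta>\beta_*$. They would eventually belong to $T|_V$. A subsequence of their unit vectors in (8) would then converge and give a real balanced pair, which is impossible. So the number of non-real eigenvalues is constant on $(\beta_*,\infty)$.

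Let $\beta\to\infty$. Non-real eigenvalues have $|\mu|\le1$, and by (3) they stay away from $0$. By (7) and Lemma 6, their number is $\operatorname{rank}J_0=n$. By (6), zero has multiplicity $n_0$. By (5), the remaining $r+m$ eigenvalues are positive.

Suppose an eigenvalue $s>0$ is not semisimple. Then some eigenvector $\xi=(x,Cx/s)$, with $\|x\|=1$, equals $(T-s)\xi'$ for some $\xi'\in V$. With $S=\operatorname{diag}(I,-I)$ on $V_+\oplus V_-$, the matrix $S(T-s)$ is Hermitian. Hence
$$\langle S\xi,\xi\rangle=\langle\xi',S(T-s)\xi\rangle=0.$$
This says $\langle\hat Kx,x\rangle=s^2$, and then (8) gives $\langle Dx,x\rangle=2s$. So $(s,x)$ is balanced, a contradiction. ∎

**Proof of Theorem 1(b).** For $0\le\omega\le\rho\le1$, let $\mathcal S(\omega,\rho,b)$ be the system with $M=I$, $G=0$,
$$R=\begin{pmatrix}b&0\\0&0\end{pmatrix},\qquad K=\begin{pmatrix}1+\omega^2-\rho^2&\kappa\\\kappa&\rho^2\end{pmatrix},\qquad\kappa^2=(1-\rho^2)(\rho^2-\omega^2).$$
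Its data are $(\omega,\rho,1,b)$, and its characteristic polynomial is
$$(\mu^2+\omega^2)(\mu^2+1)-\beta b\,\mu(\mu^2+\rho^2).$$
By (a), $\mathcal S(\omega,\rho,2b)$ has exactly two real eigenvalues for $\beta>\beta_*/2$.

If $u_*=u_0$, take its direct sum with $\mathcal S(1,1,b)$. For $\beta_*/2<\beta<\beta_*=2/b$, the sum has two real eigenvalues instead of four.

If $u_*<u_0$, maximality and continuity give $w(u_*)\ge\omega$ and $p(u_*)\ge\rho$. Take the direct sum with $\mathcal S(w(u_*),p(u_*),b)$, which is defined by (12). At $\beta=\beta_*$ this summand has characteristic polynomial $(\mu-u_*)^3(\mu-v(u_*))$, by (10). The sum therefore has six real eigenvalues instead of four.

In both cases the sum has exactly the prescribed data, and $Z=0$. ∎

**Proof of Theorem 1(c).** The lower bound and its equality case follow from (11). Using $3u^2+3uv=1+w^2$, (12) and $u_0^2<1/19$,
$$(\tau p)^2=(u^2+3uv)(3u^2+uv)\le1\cdot\Big(\frac13+\frac{19}{9}u^2\Big)<\frac49.$$
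If $u_*<u_0$, then $\rho\le p(u_*)$, so $\tau(u_*)<2/(3\rho)$. The asymptotic formula follows from $\tau\sim1/(3u)$, $w\sim u/\sqrt3$ and $p\sim\sqrt3\,u$ as $u\to0$. ∎

## 5. Proof of Theorem 3

**(a)** Let $x$ be a unit eigenvector with $|\mu|\le\Omega$. Put $\gamma=\operatorname{Re}\mu$ and $x_j=P_jx$. By (5),
$$\Omega^2\ge\|Jx\|^2=\|(\beta B-\mu)x\|^2\ge\|\beta Bx\|^2-\gamma^2\ge\gamma(d-\gamma).$$
Since $\gamma<d/2$ and $\varepsilon(d-\varepsilon)=\Omega^2$, we get $\gamma\le\varepsilon$. Also $d\|x_1\|^2\le\gamma$, so
$$(d-\varepsilon)\|x_1\|^2\le\gamma\|x_0\|^2.$$
In particular $x_0\neq0$. Now $(\mu-J_0)x_0=P_0Jx_1$, and $J_0$ is normal. Therefore
$$\operatorname{dist}(\mu,i\Lambda)^2\le\frac{\Omega^2\gamma}{d-\varepsilon}=\varepsilon\operatorname{Re}\mu.$$
This is the asserted inclusion.

If $d>\rho+\Omega^2/\rho$, then $\varepsilon<\rho$, so the disc with $\nu=0$ is disjoint from the others. The discs shrink as $\beta$ increases. The counts thus follow from continuity, (6), (7) and Lemma 6. A disc with $|\nu|\ge\rho$ is tangent to the imaginary axis and subtends an angle at most $2\arctan(\varepsilon/(2\rho))$ at the origin. So $2Q$ is at least the cotangent of this angle, which gives the stated bound.

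**(b)** Fix $\nu\in\Lambda$ and put $E_\nu=\ker(J_0-i\nu)$. On $\operatorname{Ran}B\oplus E_\nu\oplus(\ker B\ominus E_\nu)$ write
$$T=\begin{pmatrix}\beta B_1+J_1&X&Y\\-X^*&i\nu&0\\-Y^*&0&J_3\end{pmatrix},\qquad W(\mu)=J_1-\mu+Y(J_3-\mu)^{-1}Y^*.$$
For $\mu$ near $i\nu$ and large $\beta$, two Schur complements give
$$\det(T-\mu)=\det(J_3-\mu)\,\det(\beta B_1+W)\,\det\big(i\nu-\mu+X^*(\beta B_1+W)^{-1}X\big).$$
Put $\mu=i\nu+t/\beta$ and multiply by $\beta^{\dim E_\nu-r}$. The result converges, locally uniformly in $t$, to a nonzero multiple of $\det(X^*B_1^{-1}X-t)$. By Hurwitz's theorem and (7), this proves (4), and the $\delta_j$ belonging to $\nu$ are the eigenvalues of $X^*B_1^{-1}X$.

Exactly $\dim\ker X$ of them vanish. But $\ker X=\ker(J-i\nu)\cap\ker B$. By (6), that many eigenvalues equal $i\nu$ for every $\beta>0$, so they account for all the vanishing $\delta_j$. The statements about $Q$ now follow from (4).

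**(c)** Take $\nu=0$ above. The hypothesis $h<1$ implies $d>\rho+\Omega^2/\rho$. A slow $\mu$ has $|\operatorname{Im}\mu|\le\varepsilon/2<\rho/2$, so
$$\|W(\mu)\|\le2\Omega+2\Omega^2/\rho\le hd.$$
Eliminating the last two components of an eigenvector gives
$$(\beta B_1+W)x_1=\mu^{-1}XX^*x_1,\qquad x_1\ne0.$$
With $y=B_1^{1/2}x_1$ and $H=B_1^{-1/2}XX^*B_1^{-1/2}$, it follows that
$$\|(H/(\beta\mu)-1)y\|\le h\|y\|.$$
Since $H$ is Hermitian, one of its eigenvalues $\delta$ satisfies $|\delta/(\beta\mu)-1|\le h$. As $h<1$, this eigenvalue is nonzero, so it is one of $\delta_1,\dots,\delta_m$. Hence $|\arg\mu|\le\arcsin h$, which is the bound on $Q$.

Under the additional hypotheses, the numbers $1/(\beta\mu)$ lie in $m$ disjoint discs with centres $1/\delta_j$ and radii $h/\delta_j$. These discs shrink as $\beta$ grows. By continuity and (4), each contains exactly one such number, which is real by conjugation symmetry. As in [3], the same symmetry argument applies to the disjoint discs $|\mu-\beta b_j|\le\Omega$. ∎

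## 6. Proof of Theorem 4

Put $\beta_g=(2\Omega+\Omega^2/g)/b$. We let $\beta=|\beta|e^{i\phi}$ be complex with $|\beta|>\beta_g$, and put $a=\Omega^2/(|\beta|b-2\Omega)$, so that $a<g$.

Let $x=x_0+x_1$ be an eigenvector with $|\mu|\le\Omega$, and put $y=P_0Jx_1=(\mu-J_0)x_0$. Pairing the eigenvalue equation with $x_1$ gives $\langle x_0,y\rangle=\langle(T-\mu)x_1,x_1\rangle$. Hence
$$\operatorname{Re}\langle e^{-i\phi}x_0,y\rangle\ge(|\beta|b-2\Omega)\|x_1\|^2\ge\|y\|^2/a.$$
So $x_0\ne0$ and $\|y-\tfrac a2e^{-i\phi}x_0\|\le\tfrac a2\|x_0\|$. By normality of $J_0$,
$$\big|\mu-i\nu-\tfrac a2e^{-i\phi}\big|\le\tfrac a2\quad\text{for some }\nu\in\Lambda.$$

The discs with $\nu\in\mathcal C$ are disjoint from the others. They lie in the upper half-plane, because $0\in\Lambda\setminus\mathcal C$ and so $\nu\ge g>a$. The low-loss eigenvalues $\mu_j$ in these discs thus form a group that stays separated from the rest of the spectrum throughout $|\beta|>\beta_g$. By the residue theorem, $\sum_j\log(\mu_j/i)$, with the principal logarithm, is holomorphic there. Therefore
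$$\Theta(\beta)=-\operatorname{Im}\sum_j\log(\mu_j/i)=\sum_j\arctan\frac{\operatorname{Re}\mu_j}{\operatorname{Im}\mu_j}$$
is harmonic, and it tends to $0$ at infinity. By (5), it is nonnegative for $\operatorname{Re}\beta>0$ and zero for $\operatorname{Re}\beta=0$.

The map $\xi=\beta/\beta_g-\beta_g/\beta$ takes $\{|\beta|>\beta_g,\ \operatorname{Re}\beta>0\}$ conformally onto the right half-plane. As a function of $\xi$, $\Theta$ vanishes continuously on the boundary outside $[-2i,2i]$ and at infinity. The Herglotz representation of nonnegative harmonic functions gives a measure $\sigma\ge0$ with
$$\Theta=\int_{[-2,2]}\frac{\xi}{\xi^2+t^2}\,d\sigma(t)\qquad(\xi>0).$$
If $\sigma=0$, all the modes are lossless. Otherwise $\Theta$ is strictly decreasing for $\xi\ge2$, that is, for $\beta\ge(1+\sqrt2)\beta_g$. This last step adapts a classical argument for typically real functions.

To see that the order $\Omega^2/g$ is needed, take $M=I$, $G=0$, $R=\operatorname{diag}(1,0)$ and $K=\begin{pmatrix}1&\kappa\\\kappa&g^2\end{pmatrix}$ with $g\le1/2$. The characteristic equation is $(\mu^2+g^2)(\mu^2-\beta\mu+1)=\kappa^2$. As $\kappa\to0$ we have $\Omega\to1$, and the root near $ig$ satisfies
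$$\operatorname{Re}\mu=\frac{\kappa^2\beta}{2\big((1-g^2)^2+g^2\beta^2\big)}+O(\kappa^4).$$
For small $\kappa\neq0$, its $Q$ is therefore smaller at $\beta=(1-g^2)/g$ than at half that value. ∎

## 7. Proof of Theorem 5

Here $n_0=k$ and $m=r-k$. Since $K+R>0$, the matrices $K$ and $R$ are simultaneously diagonalizable by a real congruence. Thus $\det(K-\delta R)$ has $r-k$ positive roots. Each has multiplicity $\dim\ker(K-\delta R)$, and $R$ is positive definite on that kernel. Since $L_\beta(\delta/\beta)\to K-\delta R$, Hurwitz's theorem identifies these roots with $\delta_1,\dots,\delta_m$.

Locally uniformly in $t$,
$$\frac{L_\beta(\mu)}{\beta\mu}=(b_j-R)+\frac{t-G}{\beta}+O(\beta^{-2})\qquad\text{for }\mu=\beta b_j+t,$$
$$L_\beta(\mu)=(K-\delta_jR)+\frac{\delta_j(tR-G)}{\beta}+O(\beta^{-2})\qquad\text{for }\mu=\frac{\delta_j}{\beta+t}.$$
In each line the leading matrix is real symmetric with kernel $E$. By a Schur complement, $\beta^{\dim E}$ times the determinant converges to a nonzero multiple of $\det((t-G)|_E)$ or $\det((tR-G)|_E)$, respectively. This polynomial has $\dim E$ roots, all on the imaginary axis, and exactly $\operatorname{nullity}(G|_E)$ of them are zero.

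By Hurwitz's theorem, $E$ therefore gives a group of $\dim E$ eigenvalues that is closed under conjugation. These groups exhaust the fast and slow eigenvalues. Since $\mu$ is real exactly when $t$ is, at most $\operatorname{nullity}(G|_E)$ members of the group are real for large $\beta$. If $\dim E$ is odd, at least one is real. The other nonzero eigenvalues are non-real by Theorem 3(a). This proves the bounds on $P$.

For an open dense set of $G$, every skew form $G|_E$ has maximal rank, and the two bounds then coincide. Finally, $2r$ modes are overdamped exactly when $P=r+m=\sum_E\dim E$. If every $E$ is one-dimensional, this holds for all $G$. Otherwise it fails on that open dense set. ∎
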